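# Tail-optimal scheduling in the light-tailed M/G/k at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible asymptotic response-time tail of the preemptive M/G/k queue with known job sizes, and give an online policy that attains it. The result holds for every k ≥ 2, every load below one and every light-tailed size distribution. When queueing dominates the tail, the optimal tail constant is the product of a minimal-work constant and the per-job value of a static parallel-machine problem. In that regime FCFS, Nudge and all Boost policies are strictly suboptimal at every load. With identical job sizes, FCFS and Boost lose an unbounded factor as the load tends to zero.

## 1. Introduction

### 1.1 Previous results

In the light-tailed M/G/1, First-Come First-Served (FCFS) has response-time tail $P(T>t)\sim Ce^{-\gamma t}$ with the best possible rate $\gamma$. Wierman and Zwart [11] conjectured that its *tail constant* $C$ is also optimal. Grosof, Yang, Scully and Harchol-Balter [4] disproved this with the Nudge policy. Van Houdt [10] and Charlet and Van Houdt [2] lowered the constant further using job types.

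Yu and Scully [13] found the single-server optimum for known sizes. A *Boost* policy serves jobs in increasing order of arrival time minus $b(\text{size})$. The optimal choice, $\gamma$-Boost, uses
$$b_\gamma(s)=-\gamma^{-1}\log(1-e^{-\gamma s}).$$
Harlev, Yu and Scully [5] solved the single-server problem for unknown sizes.

For $k\ge2$ servers, the best previous result is due to Yu, Harlev, Adakroy and Scully [12]: $\gamma$-Boost has the optimal tail constant *in the heavy-traffic limit*. They found that it degrades at lower loads, and proposed a heuristic, CombinedBoost, without an optimality proof. Li, Harchol-Balter and Scheller-Wolf [7] recently solved the multiserver problem at every load for regularly varying sizes. To our knowledge, the light-tailed problem at fixed load has remained open. We solve it here for known sizes.

### 1.2 Model

There are $k\ge2$ servers, each of speed $1/k$. Jobs arrive as a Poisson process of rate $\lambda$, with i.i.d. sizes $S>0$ and load $\rho=\lambda ES<1$. Sizes are known on arrival. Preemption and migration are free.

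Job $j$ has size $S_j$ and arrival time $a_j$, with $a_1=0$. Put
$$A_j=a_{j+1}-a_j,\qquad P_j=S_1+\dots+S_j,\qquad X_j=P_{j-1}-a_j.$$

A *schedule* gives each job a service rate in $[0,1/k]$, with total rate at most 1. So the response time $T$ of a job is at least $kS$. A schedule is *non-idling* if it always serves $\min(k,\text{number of jobs})$ jobs at full speed.

We compete against all *stationary schedules*. These are schedules of the two-sided input for which the sequence of triples ($A_j$, $S_j$, service rate of job $j$ as a function of time since $a_j$) is stationary. They may idle, randomize and see the future.

Let $M(\theta)=Ee^{\theta S}$. We assume only that $\theta^*=\sup\{\theta:M(\theta)<\infty\}$ is positive, possibly infinite. Define
$$\gamma=\sup\{\theta:\lambda(M(\theta)-1)\le\theta\}\in(0,\infty).$$
**Case I** is $k\gamma\le\theta^*$, and **Case II** is $k\gamma>\theta^*$. Bounded sizes are always in Case I. The M/M/k is in Case I exactly when $\rho\ge1-1/k$. In Case I we have $\gamma<\theta^*$, so $\lambda M(\gamma)=\lambda+\gamma$ and $Ee^{\gamma X_j}=1$.

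### 1.3 Results

Two constants describe the optimum in Case I.

**The work constant.** Lemma 1 shows that there is a pathwise smallest process of unfinished work. Let $W$ be its stationary value and $I$ the accompanying fraction of idle servers. Put
$$c_W=\frac{E[Ie^{\gamma W}]}{\lambda M'(\gamma)-1}.$$

**The ordering constant.** Make jobs $1,\dots,n$ all available at time 0, and let
$$\Phi_n(\theta)=\min\sum_{j=1}^n e^{\theta(d_j-a_j)},\tag{1}$$
where the minimum is over $k$-server schedules and $d_j$ are the completion times.

Let $m(x)=E[e^{\gamma kS};S\le x]$. Fix a nondecreasing function $h\ge0$ with
$$h(n)/\log n\to\infty,\qquad h(n)\le\log^2n,\qquad\text{and, in Case I,}\quad m(h(n))=n^{o(1)}.$$
Such an $h$ exists because $m(x)\le e^{\varepsilon x}M(k\gamma-\varepsilon)$ for every $\varepsilon>0$. Unless $k\gamma=\theta^*$, one can take $h(n)=\log^2 n$. Put
$$v_n=E\big[\Phi_n(\gamma);\ S_1,\dots,S_n\le h(n)\big],\qquad \kappa=\lim_{n\to\infty}v_n/n.$$
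We prove that the limit exists and that the truncation can be dropped when $k\gamma<\theta^*$. We also prove
$$\kappa_1\le\kappa\le\kappa_1e^{(k-1)(\lambda M'(\gamma)-\rho)},\qquad\text{where }\ \kappa_1=\frac\gamma\lambda\exp\big(\lambda E[b_\gamma(S)(e^{\gamma S}-1)]\big).\tag{2}$$

Let $T^*$ be the stationary response time of the deterministic online policy *Guard-and-Plan*, defined in Section 3.

**Theorem 1.** *In Case I,*
$$P(T^*>t)=P(kS>t)+(c_W\kappa+o(1))e^{-\gamma t}.\tag{3}$$
*In Case II, for some $\beta>\theta^*/k$,*
$$P(T^*>t)=P(kS>t)+O(e^{-\beta t}).\tag{4}$$
*In both cases, every stationary schedule satisfies*
$$\limsup_{t\to\infty}\frac{P(T>t)}{P(T^*>t)}\ge1.\tag{5}$$
*In Case I it also satisfies $\liminf_{\theta\uparrow\gamma}Ee^{\theta T}/Ee^{\theta T^*}\ge1$.*

When $k\gamma<\theta^*$, the minimum of $\limsup e^{\gamma t}P(T>t)$ over all stationary schedules is therefore
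$$C^*=c_W\kappa.$$
In Case II, suppose that $x^{-1}\log P(S>x)$ converges, as it does for phase-type laws. Then $P(T^*>t)\sim P(kS>t)$, and $P(kS>t)$ is a lower bound for every schedule at every $t$.

**Theorem 2.** *Let $k\gamma<\theta^*$, and consider a non-idling online policy that starts afresh whenever the system empties. If it attains $C^*$, then almost surely every arrival finds exactly the minimal work. Consequently, no such policy that reassigns servers only at arrivals and completions attains $C^*$. This includes FCFS, Nudge-K and Boost with any boost function.*

**Theorem 3.** *In the M/D/k, where every Boost policy is FCFS, $C_{\rm FCFS}/C^*\ge\rho^{-(k-1)/2+o(1)}$ as $\rho\to0$.*

**Scope.** The constant $\kappa$ is a limit of finite optimization problems; we give closed-form bounds for it but no closed form. We make no claim about moderate $t$, unknown sizes, or the optimum among nonpreemptive policies.

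**Borrowed ideas.** The static objective (1) is the multiserver version of the batch problem of [13]. The role of idleness, measured by $E[Ie^{\gamma W}]$, is emphasized in [12]. Both [7] and [12] give some priority to large jobs. The guard rule below adapts classical preemptive makespan scheduling [6, 8].

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Minimal work

Let $x_l$ denote the remaining sizes of the jobs present. Call job $j$ **critical** if
$$G_j:=\sum_l\min(x_l,x_j)-kx_j\le0.$$
The function $y\mapsto\sum_l\min(x_l,y)/y$ is nonincreasing. Together with the definition, this gives two facts.

- **(C1)** A job whose remaining size is at least that of a critical job is critical. So a critical job exists if and only if $\sum_l x_l\le k\max_l x_l$.
- **(C2)** If at most $k$ jobs are present, all are critical. Otherwise at most $k-1$ are.

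A schedule is **guarded** if it is piecewise constant, non-idling and always serves every critical job.

Suppose that in a guarded schedule $j$ is critical and at least $k$ jobs are present. By (C1), unserved jobs are smaller than $j$. So exactly $k$ terms $\min(x_l,x_j)$ decrease, each at rate $1/k$, and $G_j$ has right derivative zero. Hence:

- **(C3)** Between arrivals, a critical job stays critical until it completes.

In particular, *guarded FCFS* (critical jobs first, then oldest first) is well defined.

**Lemma 1.**

(a) *With initial sizes $x=(x_l)$ and no arrivals, the work at time $ky$ is at least*
$$\varphi_x(y)=\max\Big\{\sum_lx_l-ky,\ \sum_l(x_l-y)^+\Big\},$$
*with equality for guarded schedules. In particular, if $k\max_l x_l\le\sum_l x_l$, a guarded schedule keeps all servers busy until all work is done.*

(b) *For any arrival sequence to an empty system, a guarded schedule has, at all times, no more work than any other schedule.*

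(c) *Under guarded FCFS without arrivals, at most $k-1$ jobs later than $j$ are ever served while $j$ waits.*

*Proof.* (a) The two speed limits give the inequality. Now take a guarded schedule. If no server idles before $ky$, the first term is attained.

Otherwise let $t_0<ky$ be the first time that fewer than $k$ jobs remain. A job $j$ present at $t_0$ has $G_j(t_0)<0$. On $[0,t_0]$ the function $G_j$ is continuous, and it is constant on any interval where it is negative. Hence it is negative on all of $[0,t_0]$. So every job present at time $ky$ has been served since time 0, and the second term is attained.

(b) During an arrival-free interval of length $ku$, a guarded schedule replaces $\varphi(\cdot)$ by $\varphi(\cdot+u)$. To see this, continue the schedule without arrivals and apply (a) twice. Any other schedule produces a function at least $\varphi(\cdot+u)$, by the speed limits.

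An arrival of size $s$ replaces $\varphi(y)$ by
$$\max\{\varphi(0)+s-ky,\ \varphi(y)+(s-y)^+\}.$$
Both updates are monotone in $\varphi$, and the work equals $\varphi(0)$. Induction over arrivals proves (b).

(c) A later job served while $j$ waits is critical. If $j$ waits at time $u$, then by (C3) it has not been critical up to $u$. By (C1) and (C3), every job that was critical earlier has stayed larger than $j$, so it is still present and critical at $u$. Apply (C2). ∎

All guarded policies thus have the same work process. Let $W_j$ be the work that job $j$ finds in this process, with $W_1=0$. Let $N$ be the number of jobs in the first busy period.

## 3. The policy

The minimum in (1) is attained. For a fixed completion order, the constraints are linear in the $d_j$ and in the amounts of service given between consecutive completions. Lemma 1(a) realizes any solution with finitely many preemptions. An optimal schedule is non-idling, since otherwise some job could finish earlier. We fix a measurable choice of optimal schedule.

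**Blocks.** Number the jobs of each busy period $1,2,\dots$ and divide them into stages $p=1,2,\dots$. Stage $p$ consists of a *sync block* of $\lceil\log^3(p+1)\rceil$ jobs, followed by a *main block* of $\ell_p=\lceil p^{1/4}\rceil$ jobs. Near index $j$, sync blocks have $\Theta(\log^3j)$ jobs and main blocks have $\Theta(j^{1/5})$ jobs.

A job of stage $p$ is **large** if its original size exceeds $h(\ell_p)$. The **head** is the first block that is not completely finished.

**Plans.** At the instant a block becomes the head, a *plan* for it starts if:

- all its jobs have arrived;
- no critical or large job is present;
- in the case of a main block, none of its jobs has received service.

Otherwise that block never gets a plan. The plan of a sync block is guarded FCFS on its remaining sizes, computed as if no other jobs existed. The plan of a main block is the optimal schedule (1) for its jobs, with $\theta=\gamma$. A plan runs until its block is finished, but is abandoned as soon as any job is critical in the actual system.

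**Guard-and-Plan** serves the first $k$ jobs in this order:

1. critical jobs;
2. jobs that the running plan, if any, currently serves;
3. large jobs, oldest first;
4. all other jobs, oldest first.

The policy is guarded, so its work is minimal. When the queue is long, critical and large jobs are rare. Each sync block then frees all servers at the same instant, and the following main block is scheduled optimally.

## 4. Estimates for the work

In Case I, the *tilted* laws of $S_l$ and $A_l$ are $e^{\gamma s}P(S\in ds)/M(\gamma)$ and $\mathrm{Exp}(\lambda+\gamma)$. Both have exponential tails. A *mixed law* makes all $S_l$ and $A_l$ independent, each with either its original or its tilted law.

**Lemma 2.**

(a) *Under any non-idling policy, the number of jobs in a busy period has an exponential tail.*

(b) *For $0<\theta<\gamma$, $Ee^{\theta W_j}\le C_\theta j^k$. In Case I, if an event $\mathcal E$ has probability at most $p$ under every mixed law, then $E[e^{\gamma W_j};\mathcal E]\le Cj^kp$.*

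*Proof.* (a) Choose $b$ so that $S'=S+k(S-b)^+$ satisfies $\lambda ES'<1$. The quantity $R=\sum_l(x_l+k(x_l-b)^+)$ jumps by a copy of $S'$ at each arrival. It falls at rate at least $1/k$ while positive. It falls at rate at least 1 while $R>kb$, because then either $k$ jobs are in service or a job with $x_l>b$ is.

So $R$ is dominated by the Markov storage process with exactly these release rates. The values of that process just before arrivals satisfy $R_{j+1}\le\max(kb,R_j+S_j'-A_j)$. Hence $e^{\varepsilon R}$ satisfies a geometric drift condition for small $\varepsilon$. From any bounded set, the next value is 0 with probability bounded below. The return time to 0 therefore has an exponential tail [9, Ch. 15].

(b) Let $i\le j$ be the last job to find fewer than $k$ jobs present. All servers are busy on $[a_i,a_j)$. So $W_j\le\sum_{l\in J}S_l+X_j-X_i$ for some $J\subseteq\{1,\dots,i-1\}$ with $|J|<k$.

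Exponentiate and sum over the $O(j^k)$ choices of $(i,J)$. Since $Ee^{\theta(S_1-A_1)}\le1$, the first claim follows. At $\theta=\gamma$, each term is $M(\gamma)^{|J|}$ times the density of a mixed law, which gives the second. ∎

In the rest of this section assume Case I. Let $\xi_j=S_j-A_j$, and let $F$ be its tilted law. This law has mean $\mu=(\lambda M'(\gamma)-1)/(\lambda+\gamma)>0$ and some variance $\sigma^2$. Let $g_j$ be the normal density with mean $j\mu$ and variance $j\sigma^2$. Put
$$u_j(x)=e^{\gamma x}P(j\le N,\ W_j>x).$$

**Lemma 3.** *We have $0<c_W<\infty$ and, uniformly in $x\in\mathbb R$,*
$$u_j(x)=\mu c_WE[N]\,g_j(x)+O(1/j),\qquad u_j(x)\le Ce^{-c|x-j\mu|/\sqrt j}.$$

*Proof.* Let $\nu_j(dx)=e^{\gamma x}P(j\le N,W_j\in dx)$. Define signed measures $\eta_1=\delta_0$ and $\eta_{j+1}=\nu_{j+1}-\nu_j*F$. Then
$$\nu_j=\sum_{l\le j}\eta_l*F^{*(j-l)}.$$

Only paths with $j\le N$ and some idling in $(a_j,a_{j+1})$ contribute to $\eta_{j+1}$. On those paths $W_j+\xi_j\le W_{j+1}\le\Gamma_j$, where $\Gamma_j$ is the sum of the $k-1$ largest of $S_1,\dots,S_j$. For small $\varepsilon>0$, Hölder's inequality and Lemma 2(a) give
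$$\int e^{\varepsilon|x|}\,|\eta_{j+1}|(dx)\le2E[e^{(\gamma+\varepsilon)\Gamma_j};j\le N]\le Ce^{-cj}.\tag{6}$$

The characteristic function of $F$ is square integrable, and $F$ has all moments. By the local limit theorem [3, XVI.2, Theorem 1], $F^{*n}$ has density $g_n+O(1/n)$ uniformly. Both partial derivatives of $g_n(x)$, in $n$ and in $x$, are uniformly $O(1/n)$.

Insert these facts and (6) into $u_j(x)=\int_{z>x}e^{-\gamma(z-x)}\nu_j(dz)$. The terms with $l>j/2$ are exponentially small, and we obtain
$$u_j(x)=(\Lambda/\gamma)g_j(x)+O(1/j),\qquad\Lambda=\sum_l\eta_l(\mathbb R).$$

For $s=\pm s_0/\sqrt j$ with $s_0$ small, (6) also gives $\int e^{s(z-j\mu)}\nu_j(dz)\le C$. Since $u_j(x)\le\int e^{s(z-x)}\nu_j(dz)$, the second estimate follows.

It remains to identify $\Lambda$. Since $W_{N+1}=0$,
$$\Lambda=E\sum_{j\le N}\big(e^{\gamma W_{j+1}}-e^{\gamma(W_j+\xi_j)}\big)=E\sum_{j\le N}\int_{a_j}^{a_{j+1}}\gamma I(s)e^{\gamma W(s)}e^{-\gamma(a_{j+1}-s)}\,ds.$$
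By memorylessness, the last factor averages to $\lambda/(\lambda+\gamma)$. A regeneration cycle has mean length $E[N]/\lambda$. So
$$\Lambda=\frac{\gamma E[N]\,E[Ie^{\gamma W}]}{\lambda+\gamma}=\gamma\mu c_WE[N].$$
This is finite by (6), and positive because $EI=1-\rho$. ∎

Let $\mathcal J=\{j:|j-t/\mu|\le t^{0.6}\}$. Lemma 3 gives, for $j\in\mathcal J$, $|i-j|\le t^{1/4}$ and $|y|\le t^{1/4}$,
$$u_j(t-y)=\mu c_WE[N]\,g_i(t)+O(t^{-3/4}).\tag{7}$$
Outside this window it gives
$$\sum_{j\notin\mathcal J}j\sup_{|y|\le t^{1/4}}u_j(t-y)=t^{-\omega(1)},\tag{8}$$
where $t^{-\omega(1)}$ means smaller than every power of $t$. Since $\sum_{j\in\mathcal J}g_j(t)\to1/\mu$, regeneration yields
$$P(W>t)\sim c_We^{-\gamma t}.\tag{9}$$

## 5. The constant κ and the lower bound

Assume Case I throughout this section.

### 5.1 Cutting a window out of a schedule

Fix $n$ and write $h=h(n)$. Define
$$\Delta_j=P_{j-1}+kS_j+(k-1)\max_{j<l\le n}S_l,\qquad\Xi_n(\theta)=\sum_{j\le n}e^{\theta(\min(kh,\Delta_j)-a_j)},$$
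where an empty maximum is zero.

**Lemma 4.** *Let $S_1,\dots,S_n\le h$. Suppose a schedule, which may ignore arrival times, completes these jobs at times $D_j$. Let $w\in\mathbb R$, $\tau_0\in[-\infty,\infty)$ and $\tau=\max(\tau_0,w+kh)$. If these jobs receive at most $\tau-w$ service in total up to time $\tau$, then*
$$e^{\theta w}\big(\Phi_n(\theta)-\Xi_n(\theta)\big)\le\sum_{j\le n}e^{\theta(D_j-a_j)}+e^{\theta\tau_0}\sum_{j\le n}e^{-\theta a_j}.$$

*Proof.* Let $y_j$ be the service that job $j$ receives up to $\tau$. Starting at time $w$, run guarded FCFS on the amounts $y_j$. We have $\sum_j y_j\le\tau-w$ and $ky_j\le kh\le\tau-w$, so this finishes by $\tau$, by Lemma 1(a). After $\tau$, copy the given schedule.

A job with $D_j>\tau$ still completes at $D_j$. By Lemma 1(c), any other job completes by
$$\min(\tau,w+\Delta_j)\le\max\big(\tau_0,\ w+\min(kh,\Delta_j)\big).$$
The new schedule starts at $w$, so its cost is at least $e^{\theta w}\Phi_n(\theta)$. ∎

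Let $K=n^{1/4}$. Call an index $f$ *good* if
$$S_f,\dots,S_{f+n-1}\le h\qquad\text{and}\qquad\sum_{j\ge f}e^{-\gamma(a_j-a_f)/2}\le K.$$
For $\theta\ge\gamma/2$ and every $l$, considering the first good index after $l$ gives
$$\sum_{f>l,\ f\text{ good}}e^{-\theta(a_f-a_l)}\le K.\tag{10}$$

Put $\psi_n(\theta)=E[(\Phi_n(\theta)-\Xi_n(\theta))^+;\ 1\text{ is good}]$. This is continuous in $\theta$ by bounded convergence.

**Lemma 5.** $\psi_n(\gamma)\ge v_n-o(n)$.

*Proof.* Nonpreemptive service in index order starts job $j$ by time $P_{j-1}$. Therefore
$$\Phi_n(\gamma)\le\sum_{j\le n}e^{\gamma(X_j+kS_j)}.\tag{11}$$
Under every mixed law, $\sum_je^{-\gamma a_j/2}$ is stochastically at most its value for arrival rate $\lambda+\gamma$. The latter has all exponential moments, by Campbell's formula. So paths on which this sum exceeds $K$ contribute at most $Cn\,m(h)e^{-K}=o(1)$ to $v_n$.

To bound $\Xi_n$, take $r=\lceil\gamma kh/\log M(\gamma)\rceil$. Since $Ee^{-\gamma a_j}=M(\gamma)^{1-j}$, the terms with $j>r$ have total mean $O(1)$.

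On $\{S_j\le h\}$, each remaining term has mean at most $m(h)E\exp(\gamma(k-1)\max_{l\le n}S_l)$. By Jensen's inequality this is at most
$$m(h)\Big(nM\big((k-\tfrac12)\gamma\big)\Big)^{(k-1)/(k-1/2)}.$$
Since $r\,m(h)=n^{o(1)}$, the total is $o(n)$. ∎

### 5.2 Existence of κ

Take an optimal schedule (1) for $n'\ge n$ jobs. Apply Lemma 4 to each good window $f,\dots,f+n-1$ inside it, measuring time from $a_f$. Use $w=X_f$ and $\tau_0=\max_{l<f}d_l-a_f$. The hypothesis holds because all jobs before $f$ are finished by $\tau_0$.

Bound $e^{\gamma\tau_0}$ by $\sum_{l<f}e^{\gamma(d_l-a_l)}e^{-\gamma(a_f-a_l)}$, sum over $f$ and use (10). This gives
$$(n+K^2)\,\Phi_{n'}(\gamma)\ge\sum_{f\le n'-n+1,\ f\text{ good}}e^{\gamma X_f}\big(\Phi_n^{(f)}(\gamma)-\Xi_n^{(f)}(\gamma)\big)^+,$$
where the superscript indicates the window starting at $f$.

Take expectations on the event that all $n'$ sizes are at most $h(n')$. Under every mixed law, this event has probability $1-o(1)$, uniformly. By independence, each term on the right has mean $(1-o(1))\psi_n(\gamma)$. Hence
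$$\liminf_{n'\to\infty}\frac{v_{n'}}{n'}\ge\frac{\psi_n(\gamma)}{n+\sqrt n}.$$
By Lemma 5, $v_n/n$ converges in $[0,\infty]$.

If $k\gamma<\theta^*$, then (11) gives $E\Phi_n(\gamma)-v_n\le Cn^2E[e^{\gamma kS};S>h(n)]\to0$. So the truncation can be dropped.

### 5.3 Proof of (2)

This is a Boost calculation in the style of [12, 13]. Let $b\ge0$ be a boost function with $\zeta(b):=\lambda E[b(S)(e^{\gamma S}-1)]<\infty$. Order the $n$ jobs by $a_j-b(S_j)$. The work ahead of job $j$ is $P_{j-1}+Q_j^+-Q_j^-$, where $Q_j^+$ comes from later jobs placed ahead of $j$, and $Q_j^-$ from earlier jobs placed behind it.

Change measure by $e^{\gamma X_j}$. Seen backwards from $a_j$, the earlier jobs become the first $j-1$ points of a Poisson process of intensity $\lambda e^{\gamma s}P(S\in ds)\,du$. Extend the input infinitely in both directions, and let $Q^\pm$ be the resulting quantities. Campbell's formula gives, under the new measure $\hat P$,
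$$\hat E[e^{\gamma(Q^+-Q^-)}\mid S_j=s]=\exp\big(\lambda E[(b(S)-b(s))(e^{\gamma S}-1)]\big)=e^{\zeta(b)-\gamma b(s)}.\tag{12}$$

*Lower bound.* One server of speed 1 can imitate any $k$-server schedule. For one server, an adjacent interchange shows that the order given by $b_\gamma$ is optimal [13]. Let $j$ and $n-j$ tend to infinity. By Fatou's lemma and (12), the truncated mean cost of job $j$ has lower limit at least
$$e^{\zeta(b_\gamma)}E[e^{\gamma S}(1-e^{-\gamma S})]=\kappa_1.$$

*Upper bound.* Serve nonpreemptively on $k$ servers in the order given by $b(s)=b_\gamma(s)+(k-1)s$. Then $d_j\le P_{j-1}+Q_j^+-Q_j^-+kS_j$.

If $a_j\ge b(S_j)$, then $Q_j^-=Q^-$ and $Q_j^+\le Q^+$. By (12), such paths contribute at most
$$e^{\zeta(b)}E[e^{\gamma kS-\gamma b(S)}]=\kappa_1e^{(k-1)(\lambda M'(\gamma)-\rho)}$$
per job.

If $a_j<b(S_j)$, every job $l$ ahead of $j$ has $a_l<b(S_l)$. By the Mecke and Campbell formulas, the total contribution to $v_n$ of all such $j$ is at most
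$$\sum_jE\Big[e^{\gamma(kS_j-a_j)}\prod_{l\ne j:\,a_l<b(S_l)}e^{\gamma S_l};\ S_j\le h\Big]\le C\,m(h)=o(n).$$
This proves (2). In particular $0<\kappa<\infty$.

### 5.4 The lower bound for stationary schedules

Take a stationary schedule with response times $T_j$. We may assume $Ee^{\theta T}<\infty$ for all $\theta<\gamma$, since otherwise the conclusions below are immediate.

By Lemma 1(b), the work found by job 1 is at least that of a guarded system started empty at job $-i$. As $i\to\infty$, these bounds increase to a variable $w$. It has the law of $W$ and is independent of $(S_j,A_j)_{j\ge1}$.

Apply Lemma 4 with this $w$ and with $\tau_0=\sup_{l\le0}(a_l+T_l)$. By stationarity and (10), for $\gamma/2\le\theta<\gamma$,
$$E[e^{\theta\tau_0};1\text{ good}]\le E\Big[e^{\theta T_0}\sum_{f>0,\ f\text{ good}}e^{-\theta(a_f-a_0)}\Big]\le K\,Ee^{\theta T}.$$
Taking expectations in Lemma 4 on the event that 1 is good therefore gives
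$$\psi_n(\theta)Ee^{\theta w}\le nE[e^{\theta T};S\le h]+K^2Ee^{\theta T}.$$
Since $T\ge kS$, it follows that
$$(n+\sqrt n)\,Ee^{\theta T}\ge n\big(M(k\theta)-e^{\gamma kh}\big)+\psi_n(\theta)Ee^{\theta w}.\tag{13}$$

By (9), $Ee^{\theta w}\sim c_W\gamma/(\gamma-\theta)$. Let $\theta\uparrow\gamma$ and then $n\to\infty$. Lemma 5 gives
$$\liminf_{\theta\uparrow\gamma}\frac{Ee^{\theta T}}{M(k\theta)+c_W\kappa\gamma/(\gamma-\theta)}\ge1.\tag{14}$$

Once (3) is proved, the denominator in (14) is asymptotic to $Ee^{\theta T^*}$, and it tends to infinity. If $P(T>t)\le(1-\varepsilon)P(T^*>t)$ held for all large $t$, integration would contradict (14). So (3) implies all the Case I assertions of Theorem 1.

## 6. The tail of Guard-and-Plan

By regeneration and Wald's identity,
$$P(T^*>t)=P(kS>t)+\frac{E\,\#\{j\le N:\ kS_j\le t<T_j\}}{E[N]}.\tag{15}$$

Let $t$ be large. Take $L=\lceil C_0t\rceil$, with $C_0$ large enough that $E[N;N>L]\le e^{-2\gamma t}$. We may then work on $\{N\le L\}$. For the analysis, define blocks and large jobs by index along the whole input sequence.

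Among the first $2L$ jobs, blocks have $O(t^{1/5})$ jobs and non-large jobs have size at most $\log^2t$. So plans last at most $t^{1/5+o(1)}$.

Let $h_*$ be the largeness threshold of job $\lceil t^{1/5}\rceil$, and let $q=\sqrt{h_*\log t}$. Then $q/\log t\to\infty$ and $q/h_*\to0$.

### 6.1 A bound valid on every path

Define
$$U_j=(1+kq/h_*)\sum_{l\le L,\ l\ne j}S_l1\{S_l>q\}.$$
Let $U_j^+$ be the same expression restricted to $l>j$. Since $q/\log t\to\infty$, we have $Ee^{\theta U_j}\to1$ for every fixed $0<\theta<\theta^*$.

**Lemma 6.** *On $\{j\le N\le L\}$,*
$$T_j\le\begin{cases}W_j+U_j^++t^{1/4}&\text{if $j$ is not large},\\ kS_j+U_j+t^{1/4}&\text{if $j$ is large}.\end{cases}$$

*Proof.* Job $j$ spends time $kS_j$ in service. While it waits, all servers are busy, so its waiting time equals the work done meanwhile. Split the waiting time into three parts.

*(i) Some job of remaining size at most $q$ is critical.* Then no plan is running, and $\sum_l\min(x_l,q)\le kq$. By (C2), the first noncritical job in the priority order is served. It is large or older than $j$, and by (C1) its remaining size is below $q$.

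The sum $\sum_{l<j}\min(x_l,q)$ never increases after $a_j$. So older jobs account for at most $k^2q$ of this part. Each later large job accounts for at most $kq$. Apart from at most $t^{1/5}$ of them, large jobs have size above $h_*$. So this part is at most
$$k^2q+kqt^{1/5}+(kq/h_*)\sum_{j<l\le L}S_l1\{S_l>q\}.$$

*(ii) The plan of $j$'s own block is running, or $j$ is large and any plan is running.* At most one plan is involved, because none starts while a large job is present. This part is at most $t^{1/5+o(1)}$.

*(iii) All other times.* Every job in service has size above $q$, or is large, or (only when $j$ is not large) is older than $j$. Large jobs of size at most $q$ have total size at most $qt^{1/5}$. Older jobs have total remaining work $W_j$.

Adding the three parts proves the lemma. ∎

### 6.2 Large jobs, and Case II

Let $\alpha=\min(\gamma,\theta^*/k)$. We show that large jobs contribute $O(e^{-\beta t})$ to (15), for some $\beta>\alpha$. Fix $\theta_2\in(\alpha,\theta^*)$. The numbers $\theta_1\in(0,\alpha)$ and $\varepsilon\in(0,\frac12)$ are chosen below.

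First suppose $kS_j\le(1-\varepsilon)t$ and $T_j>t$. By Lemma 6, $U_j\ge\varepsilon t-t^{1/4}$ and
$$\theta_1kS_j+\theta_2U_j\ge\big(\theta_1+(\theta_2-\theta_1)\varepsilon\big)t-\theta_2t^{1/4}.$$
By independence and Markov's inequality, this has probability at most $\exp(-(\theta_1+(\theta_2-\theta_1)\varepsilon)t+o(t))$.

Next suppose $(1-\varepsilon)t<kS_j\le t$, and put $\delta=1/(4k)$. Assume that $W_j\le\delta t/k$ and that at most $\delta t$ work arrives in $(a_j,a_j+\delta t]$. We claim that $j$ never waits.

- During $[a_j,a_j+\delta t]$, the other jobs have total work at most $\delta t(1+1/k)\le t/(2k)-\delta t/k\le x_j$. So $j$ is critical, and any running plan is abandoned.
- No plan starts while $j$ is present. By (C2), the oldest large job is therefore always served.
- So all older large jobs finish within time $kW_j\le\delta t$. From then on $j$ is the oldest large job.

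Thus $T_j=kS_j\le t$. The two assumptions are independent of $S_j$. By Lemma 2(b) and a Chernoff bound, they fail with probability $O(e^{-c_1t})$, where $c_1$ does not depend on $\varepsilon$. So this second situation contributes $O(e^{-(\theta_1(1-\varepsilon)+c_1)t})$.

Choose $\varepsilon<c_1/\alpha$, and then $\theta_1$ close to $\alpha$. Both exponents then exceed $\alpha$, and summing over $j\le L$ proves the claim.

**Case II.** For non-large jobs, Lemmas 6 and 2(b) give a contribution of at most $e^{-\theta t+o(t)}$ for every $\theta<\gamma$. Since $\gamma>\theta^*/k$, this proves (4).

We have $\limsup t^{-1}\log P(kS>t)=-\theta^*/k$. So $P(T^*>t)/P(kS>t)\to1$ along a sequence. Since $T\ge kS$ under every schedule, (5) follows.

### 6.3 Non-large jobs in Case I

Consider a block $B=\{f,\dots,e\}$ with $f\le L$. Let $B'$ be the preceding block, with first job $f'$. For $j\in B$, put
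$$\mathcal E_j=\{j\le N\le L,\ j\text{ not large},\ T_j>t\}.$$
To prove (3), it remains to show
$$e^{\gamma t}\sum_jP(\mathcal E_j)\to c_W\kappa E[N].\tag{16}$$

For a main block, let $\mathcal H_B$ be the event that it contains no large job. Let $d_j$ be the completion times in its optimal schedule started at time 0, and put $Y_j=d_j-(a_j-a_f)$. These variables depend only on the block's own input. On $\mathcal H_B$ we have $Y_j\le t^{1/4}$, and
$$\sum_{j\in B}E[e^{\gamma Y_j};\mathcal H_B]=v_{|B|}.$$
We will compare $\mathcal E_j$ with
$$\mathcal F_j=\mathcal H_B\cap\{f\le N,\ W_f+Y_j>t\}.$$

Call an event *negligible* if its probability is $e^{-\gamma t}t^{-\omega(1)}$, uniformly in $j$.

**Step 1: Reduction to a long queue.** Let $\Omega$ be the event that, among the first $2L$ jobs:

- all $S_l$ and $A_l$ are at most $\sqrt t$;
- every $\lceil t^{0.9}\rceil$ consecutive jobs have $\sum S_l\ge t^{0.8}$ and $\sum A_l\le t/2$.

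Under every mixed law, $\Omega$ fails with probability at most $e^{-c\sqrt t}$. Put
$$\mathcal C_B=\Omega\cap\{f\le N\le L,\ W_f\ge t-t^{3/4}\}.$$
We claim that $\mathcal E_j\setminus\mathcal C_B$ and $\mathcal F_j\setminus\mathcal C_B$ are negligible.

Lemma 3 gives $u_j\le C$, and $U_j^+$ is independent of the input before $j$. So Lemma 6 yields
$$P(\mathcal E_j,\ U_j^+>t^{0.4})\le Ce^{-\gamma(t-t^{1/4})}E[e^{\gamma U_j^+};U_j^+>t^{0.4}]\le e^{-\gamma t-ct^{0.4}}.$$
On the rest of $\mathcal E_j$ we have $W_j>t-2t^{0.4}$. By Lemma 2(b) and Markov's inequality, $\{W_j>t-2t^{0.4}\}\setminus\Omega$ is negligible. On $\Omega$, $W_f\ge W_j-O(t^{0.7})$. This proves the claim for $\mathcal E_j$.

On $\mathcal F_j$ we have $W_f>t-t^{1/4}$, so the same use of Lemma 2(b) applies. The event $N>L$ is also negligible.

Note that $\mathcal C_B$ forces $f\ge\sqrt t/2$. We assume this in Steps 2–4.

**Step 2: On $\mathcal C_B$, no job is critical during $[a_{f'},a_e+t]$.** On $\Omega$, the blocks $B'$ and $B$ have total size and arrival span $O(t^{0.7})$. So the work is at least $t/3$ on $[a_{f'},a_f+t/2]$.

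At least $t^{0.8}$ work arrives in $[a_f,a_f+t/2]$. So on $[a_f+t/2,a_e+t]$ the work is at least $t^{0.8}-2t^{3/4}>k\sqrt t$.

The whole interval therefore lies in the first busy period. Hence $e\le N$, and all jobs present have index at most $L$ and size at most $\sqrt t$. Now apply (C1).

**Step 3: Sync blocks contribute $o(e^{-\gamma t})$.** Let $Z_i$ be the total size of the large jobs with index in $(i,2L]$. For $i\ge t^{1/5}$, all of these exceed $h_*$, so
$$E[e^{\gamma Z_i};Z_i>0]=t^{-\omega(1)}.\tag{17}$$

Let $j$ belong to a sync block, and work on $\mathcal C_B$. Up to time $a_j+t$, a later job can be served while $j$ waits only if it is large or is chosen by the plan of $B$. By Lemma 1(c), that plan chooses at most $k-1$ such jobs. Hence $\mathcal E_j$ implies $W_j+V_j+Z_j>t$, where
$$V_j=kS_j+(k-1)\max\{S_l:\ l\in B,\ l>j,\ l\text{ not large}\}.$$
We have
$$e^{\gamma V_j}\le e^{\gamma kS_j}\Big(1+\sum_{l\in B,\ l>j}e^{\gamma(k-1)S_l}1\{l\text{ not large}\}\Big).$$
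Since $M((k-1)\gamma)<\infty$, this gives $E[e^{\gamma V_j};j\text{ not large}]\le t^{o(1)}$.

A non-large job contributes nothing to $Z_j$. So the same inequality, (17), Lemma 2(b) and Markov's inequality show that the part with $Z_j>0$ is negligible. By independence, the part with $Z_j=0$ has probability at most
$$e^{-\gamma t}\,t^{o(1)}\sup_{|y|\le t^{1/4}}u_j(t-y).$$
There are $t^{0.4+o(1)}$ sync indices in $\mathcal J$, and for each of them the supremum is $O(t^{-1/2})$. The indices outside $\mathcal J$ are covered by (8). This proves Step 3.

**Step 4: For main blocks, $\mathcal E_j$ and $\mathcal F_j$ differ by a negligible event.** Let $\mathcal R_B$ be the event that:

- (R1) all jobs before $B$ have size at most $h_*$, and $B'$ has total size at least $2kh_*$;
- (R2) no job with index in $[f,2L]$ is large.

We have $h_*/\log t\to\infty$, $h_*\le\log^2t$ and $|B'|\ge c\log^3t$. So (R1) fails with probability $t^{-\omega(1)}$ under every mixed law.

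*First we discard paths outside $\mathcal R_B$.* Work on $\mathcal E_j\cap\mathcal C_B$.

Suppose the plan of $B$ starts by time $a_j+t$. Then $\mathcal H_B$ holds. Until the plan starts, job $f$ waits and only older or large jobs are served. So the plan starts by time $a_f+W_f+Z_e$. By Step 2 it is not abandoned before $a_j+t$. Hence
$$\mathcal H_B\ \text{ holds and }\ W_f+Y_j+Z_e>t.\tag{18}$$

If the plan has not started by then, the only later jobs served while $j$ waits, up to time $a_j+t$, are large. Hence
$$j\text{ is not large and }\ W_j+kS_j+Z_j>t.\tag{19}$$

The event $\mathcal F_j$ also implies (18).

In each of (18) and (19), the three summands are independent. The middle one has exponential moment of order $\gamma$ at most $Ct$ on the stated event. If $\mathcal R_B$ fails, then either (R1) fails or the last summand is positive. Markov's inequality, with Lemma 2(b) in the first situation and (17) in the second, shows that both are negligible.

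*Now work on $\mathcal C_B\cap\mathcal R_B$, up to time $a_e+t$.* No job is critical, and no job from $B'$ onwards is large. So the jobs before $B'$ have priority over all later ones.

Throughout $[a_{f'},a_e]$, the jobs before $B'$ have work at least $t/2>kh_*$. Hence all of $B'$ and $B$ arrive before either block is served.

The block $B'$ receives no service until fewer than $k$ earlier jobs remain. Those jobs are then all in service and finish within time $kh_*$. So $B'$ keeps at least $kh_*$ work until it becomes the head. In particular it keeps at least $k$ unfinished jobs, and no later block is served.

The plan of $B'$ then starts. By Lemma 1(a), it keeps all $k$ servers busy until $B'$ is finished.

Thus, from time $a_f$, all capacity goes to jobs before $B$ until they are done. So $B$ becomes the head, untouched, at exactly time $a_f+W_f$, and its plan starts. All of this holds for as long as we remain before time $a_e+t$. Consequently $T_j>t$ if and only if $W_f+Y_j>t$. This proves Step 4.

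**Step 5: Summation.** By independence,
$$e^{\gamma t}\sum_jP(\mathcal F_j)=\sum_{B\text{ main}}\ \sum_{j\in B}E\big[e^{\gamma Y_j}u_f(t-Y_j);\mathcal H_B\big].$$
Values $Y_j<-t^{1/4}$ contribute $O(Le^{-\gamma t^{1/4}})$. Blocks with $f\notin\mathcal J$ contribute $o(1)$, by (8) and $v_{|B|}=O(|B|)$.

For the remaining blocks, use (7) and $v_{|B|}=(\kappa+o(1))|B|$. The errors from (7) sum to $O(t^{0.6-3/4})$. Sync indices and the two ends of $\mathcal J$ contribute $o(1)$ to $\sum_i g_i(t)$. The total is therefore
$$(\kappa+o(1))\,\mu c_WE[N]\sum_{i\in\mathcal J}g_i(t)+o(1)\ \longrightarrow\ c_W\kappa E[N].$$
This proves (16), hence (3), and completes the proof of Theorem 1. ∎

## 7. Existing policies are not optimal

### Proof of Theorem 2

Let $\pi$ be the policy, $W_j^\pi$ the work that job $j$ finds under it, and $N^\pi$ the number of jobs in its first busy period. By Lemma 2(a), $EN^\pi<\infty$.

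Since $\pi$ is online, (13) also holds with $w$ equal to its own stationary work $W^\pi$. Therefore
$$\limsup_{t\to\infty}e^{\gamma t}P(T>t)\ge\kappa\liminf_{\theta\uparrow\gamma}\frac{\gamma-\theta}{\gamma}Ee^{\theta W^\pi}.\tag{20}$$
Both work processes regenerate when $\pi$ empties. So
$$Ee^{\theta W^\pi}-Ee^{\theta W}=\frac1{EN^\pi}\,E\sum_{j\le N^\pi}\big(e^{\theta W^\pi_j}-e^{\theta W_j}\big),\tag{21}$$
and every summand is nonnegative.

Suppose the two processes differ at some arrival with positive probability. Then for some $i$ and $\delta>0$, the event $\{i\le N^\pi,\ W_i^\pi\ge W_i+2\delta\}$ has positive probability. Condition on it, and relabel job $i$ as job 1.

Let $\mathcal G_n$ be the event that, for every $l<n$,
$$a_{l+1}\le\delta\qquad\text{or}\qquad P_l-(k-1)\max_{r\le l}S_r-a_{l+1}>0.$$
On $\mathcal G_n$, both systems contain at least $k$ jobs throughout $(\delta,a_n)$, and $\pi$ does not empty before $a_n$. The guarded system wastes at most $\delta$ capacity in that time. So job $n$ contributes at least $\theta\delta e^{\theta X_n}$ to the sum in (21).

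Let $\tilde P$ tilt all inputs. Under $\tilde P$, the expression $P_l-(k-1)\max_{r\le l}S_r-a_{l+1}$ tends to infinity. Hence it stays above some fixed $-b$ with positive probability. Precede such a path by a burst of arrivals within time $\delta$, whose total size exceeds $b+\delta$ plus $k-1$ times its largest size. This shows that $\mathcal G=\bigcap_n\mathcal G_n$ has $\tilde P(\mathcal G)>0$.

Since $X_n/n\to\mu$ under $\tilde P$, Fatou's lemma gives
$$\liminf_{\theta\uparrow\gamma}(\gamma-\theta)\sum_nE[e^{\theta X_n};\mathcal G_n]\ge\liminf_{\theta\uparrow\gamma}\tilde E\Big[(\gamma-\theta)\sum_ne^{-(\gamma-\theta)X_n};\mathcal G\Big]\ge\frac{\tilde P(\mathcal G)}\mu>0.$$
With (9), (20) and (21), this shows that $\pi$ does not attain $C^*$.

Finally, suppose $\pi$ reassigns servers only at arrivals and completions. Take $s>0$ in the support of $S$, and let $\varepsilon$ be small. With positive probability:

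- the first $k+1$ jobs arrive within time $\varepsilon$ and have sizes within $\varepsilon$ of $s$;
- the next job arrives between times $(k+\frac54)s$ and $(k+\frac32)s$.

By Lemma 1, the guarded system is empty by time $(k+1)s+O(\varepsilon)$. Under $\pi$, one job is unserved throughout $(\varepsilon,k(s-\varepsilon))$, so it remains until at least time $2ks-O(\varepsilon)$. Since $2k\ge k+2$, job $k+2$ finds more than the minimal work. ∎

### Proof of Theorem 3

Let $S\equiv1$, so that $\lambda=\rho$ and $\lambda e^\gamma=\lambda+\gamma$. As $\rho\to0$ we have $e^\gamma=\rho^{-1+o(1)}$.

*The ordering constant.* Use McNaughton's wrap-around rule [8] on the first $2k$ jobs, filling server $i$ up to time $2k+i-(k+1)/2$. These lengths sum to $2k^2$, and each is at least the job duration $k$, so this is feasible. Assign the remaining jobs cyclically. Job $j>2k$ then completes at time $j+(k-1)/2$, so $d_j-a_j=X_j+(k+1)/2$. Hence
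$$\kappa\le e^{\gamma(k+1)/2}.$$

*The work constant.* A busy period lasts at most $kN$, and
$$P(N\ge n)\le P(a_n\le k(n-1))\le(ek\lambda)^{n-1}.$$
Whenever a server idles during a busy period, the work is at most $\min(N,k-1)$. Hence
$$E[Ie^{\gamma W}]\le1+\lambda E[kNe^{\gamma\min(N,k-1)}]=O(\gamma^{k-1}).$$
Since $\lambda M'(\gamma)-1=\lambda+\gamma-1$, we obtain $C^*\le\rho^{-(k+1)/2+o(1)}$.

*FCFS.* Here the servers receive jobs cyclically. The response time is $k$ plus the maximum of a random walk with steps $k-(A_1+\dots+A_k)$. Let $G_+$ be its defective ascending ladder-height law. The Cramér–Lundberg formula [1, XIII.5] gives
$$C_{\rm FCFS}=e^{\gamma k}\,\frac{1-\|G_+\|}{\gamma\int xe^{\gamma x}G_+(dx)}.$$
The measure $e^{\gamma x}G_+(dx)$ is a probability law on $(0,k]$, and $\|G_+\|\to0$ as $\rho\to0$. So
$$C_{\rm FCFS}\ge(1-o(1))\frac{e^{\gamma k}}{\gamma k}=\rho^{-k+o(1)}.$$
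Dividing by the bound on $C^*$ proves the theorem. ∎
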